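\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nd}{\operatorname{nd}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\ii\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a vanishing theorem]{A short proof of the Kawamata--Viehweg--Koll\'ar--Nadel vanishing theorem}
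\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the vanishing theorem of Meng, Qing and Zhou for higher direct images of pseudo-effective line bundles on compact K\"ahler manifolds. One $L^2$ estimate is applied twice: locally, to split the direct image, and globally, to obtain the vanishing. The proof does not use strong openness, Skoda's uniform integrability theorem, or any earlier decomposition or vanishing theorem for higher direct images.
\end{abstract}

\maketitle

\section{Introduction}

Kodaira's vanishing theorem has been extended in two directions. In the theorems of Kawamata--Viehweg and Nadel, the curvature of the line bundle may degenerate or be singular. In those of Koll\'ar and Ohsawa, the positivity comes from the base of a holomorphic map, and the conclusion concerns higher direct images. This paper deals with a recent theorem that allows both.

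We first fix some notation. All manifolds are connected. A \emph{singular metric} on a holomorphic line bundle $L$ is a metric $h=h_0e^{-\psi}$, where $h_0$ is smooth and $\psi$ is quasi-plurisubharmonic (quasi-psh). Its curvature current is $\ii\Theta_h=\ii\Theta_{h_0}+\ddbar\psi$. The multiplier ideal sheaf $\cI(h)=\cI(\psi)$ is the coherent sheaf of holomorphic functions $f$ such that $|f|^2e^{-\psi}$ is locally integrable. The numerical dimension $\nd(T)$ of a closed positive $(1,1)$-current is recalled in Definition~\ref{def:nd}.

In the first direction, Cao proved the following statement with $\bigcup_{\eps>0}\cI((1+\eps)\psi)$ in place of $\cI(h)$. The two ideals agree by the strong openness theorem of Guan and Zhou. Demailly's account of the proof in \cite{Dem15} also relies on strong openness.

\begin{theorem}[\cite{Cao14,GZ15}]\label{thm:Cao}
If $X$ is a compact K\"ahler manifold of dimension $n$ and $\ii\Theta_h\geq0$, then $H^p(X,K_X\otimes L\otimes\cI(h))=0$ for $p>n-\nd(\ii\Theta_h)$.
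\end{theorem}

In the second direction, the results of Koll\'ar \cite{Kol86}, Ohsawa \cite{Ohs84}, Matsumura \cite{Mat16} and Fujino--Matsumura \cite{FM21} were extended by Qing and Zhou. For compact manifolds their theorem reads as follows.

\begin{theorem}[\cite{QZ26}]\label{thm:QZ}
Let $\pi:X\to Y$ be a surjective holomorphic map of compact K\"ahler manifolds. If $\ii\Theta_h$ dominates the pull-back of a K\"ahler form, then $H^p(Y,R^q\pi_*(K_X\otimes L\otimes\cI(h)))=0$ for $p>0$ and all $q$.
\end{theorem}

Meng, Qing and Zhou \cite[Theorem 1.8]{MQZ26} found a common generalization. Our purpose is to give a simpler proof of it.

\begin{theorem}[=Theorem \ref{thm:main'}]\label{thm:main}
Let $\pi:X\to Y$ be a surjective holomorphic map of compact K\"ahler manifolds, with $\dim Y=m$. Let $T$ be a closed positive $(1,1)$-current on $Y$, and let $h$ be a singular metric on a line bundle $L\to X$ with $\ii\Theta_h\geq\pi^*T$. Then
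$$H^p\big(Y,R^q\pi_*(K_X\otimes L\otimes\cI(h))\big)=0\quad\text{for all } p\geq m-\nd(T)+1,\ q\geq0.$$
\end{theorem}

We keep the outline of \cite{MQZ26}. The group in question is embedded in the cohomology of $X$, and its classes are shown to be approximately $\dbar$-exact for metrics obtained from a Monge--Amp\`ere equation on $Y$. This use of Yau's theorem, and the passage from approximate to exact solutions, come from the work of Mourougane \cite{Mou98}, Demailly--Peternell \cite{DP03} and Cao \cite{Cao14}. We replace the two difficult parts of the argument.

\emph{The embedding.} In \cite{MQZ26} it is quoted from \cite{QZ26}, where it rests on a theory of harmonic forms for singular metrics on holomorphically convex manifolds. We prove it directly. The $L^2$ estimate, applied to the representative of least norm of a local class, shows at once that this representative is pointwise orthogonal to the base directions. This splits the direct image. The sheaf of harmonic forms and its orthogonality property are due to Takegoshi \cite{Tak95} for smooth metrics. The way the splitting is deduced and written in \v Cech terms follows \cite{Tak95,Fuj15,Mat16,QZ26}.

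\emph{The metrics.} Write $T=\alpha+\ddbar\varphi$. In \cite{MQZ26}, the potential $\varphi$ is replaced in the weight of $h$ by a more positive one. One must then show that the multiplier ideal is unchanged and that the $L^2$ norms stay bounded. This takes strong openness, Skoda's uniform integrability theorem and estimates for fibre integrals. We do not replace the weight $\psi$ by the new weight $\psi_j$, but use
$$h_j=\frac{h_0}{e^{\psi}+e^{\psi_j}}.$$
Since $h_j\leq h$, no uniform estimate is needed, and the proof ends with dominated convergence. The equality $\cI(h_j)=\cI(h)$ follows by separating the sets $\{\psi_j\leq\psi\}$ and $\{\psi_j>\psi\}$, a device taken from the proof of \cite[Theorem 2.3]{DPS01}. In particular, Theorem~\ref{thm:Cao} is obtained without strong openness.

Section~\ref{sec:pre} states the standard results on approximation, $L^2$ estimates and coherent cohomology that we use, and draws some consequences. Section~\ref{sec:direct} proves the splitting. Section~\ref{sec:KV} proves Theorem~\ref{thm:main}; the only further input there is Yau's theorem.

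\section{Preliminaries}\label{sec:pre}

From now on $\pi$, $L$, $h$ and $T$ are as in Theorem~\ref{thm:main}, and $n=\dim X$. We fix K\"ahler forms $\omega$ on $X$ and $\omega_Y$ on $Y$, and write
$$h=h_0e^{-\psi},\qquad T=\alpha+\ddbar\varphi,\qquad \cF=K_X\otimes L\otimes\cI(h),$$
with $\alpha$ smooth and $\varphi\leq0$. Integrals of functions are taken with respect to the volume forms of $\omega$ and $\omega_Y$.

\subsection{Regularization and numerical dimension}

We use two forms of Demailly's approximation. The first is applied on $X$.

\begin{theorem}[{\cite[Theorem 2.3]{DPS01}}]\label{thm:DPS}
Let $w$ be a quasi-psh function on $X$ with $\ddbar w\geq\gamma$, where $\gamma$ is a continuous real $(1,1)$-form. Then $w$ is the decreasing limit of quasi-psh functions $w_i$ such that $w_i$ is smooth outside a proper analytic set $Z_i$, $\ddbar w_i\geq\gamma-\eta_i\omega$ with $0<\eta_i\to0$, and $e^{-w}-e^{-w_i}\in L^1(X)$ for large $i$.
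\end{theorem}

The second is the Bergman approximation $T_k=\alpha+\ddbar\varphi_k$ of $T$ on $Y$, taken along a sequence $N_k\to\infty$ with $N_k\mid N_{k+1}$; see \cite{Dem92} and \cite[Theorem 1.6]{Dem15}. By construction it has the following properties.
\begin{itemize}
\item[(B1)] $T_k\geq-\tau_k\omega_Y$, with $0<\tau_k\to0$.
\item[(B2)] Locally $\varphi_k=N_k^{-1}\log\sum|f_l|^2+O(1)$, for finitely many generators $f_l$ of $\cI(N_k\varphi)$. Hence $e^{N_k(\varphi_k-\varphi)}\in L^1(Y)$.
\item[(B3)] There is a composition $\mu:Y'\to Y$ of blow-ups with smooth centres, depending on $k$, such that $\mu^*T_k$ is the sum of a smooth form and the current of an effective $\mathbb R$-divisor.
\end{itemize}

\begin{definition}[{\cite{Cao14}; see also \cite[(0.12)]{Dem15}}]\label{def:nd}
The class $\langle T^l\rangle\in H^{l,l}(Y)$ is defined by
$$\langle T^l\rangle\cdot\{\eta\}=\lim_{k\to\infty}\int_Y(T_k)_{\ac}^l\wedge\eta$$
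for smooth closed $(m-l,m-l)$-forms $\eta$, where ``$\ac$'' denotes the absolutely continuous part. The \emph{numerical dimension} $\nd(T)$ is the largest $l$ with $\langle T^l\rangle\neq0$.
\end{definition}

Cao shows that these limits exist, and that they are the same for all quasi-equisingular approximations, of which the Bergman approximation is the basic example. By the binomial formula, they do not change if $T_k$ is replaced by the positive current $T_k+\tau_k\omega_Y$. A positive form is controlled by its trace, so for $d=\nd(T)$ we get
\begin{equation}\label{eq:nd}
\lim_{k\to\infty}\int_Y(T_k+\tau_k\omega_Y)_{\ac}^d\wedge\omega_Y^{m-d}>0.
\end{equation}

We also need a familiar convexity inequality.

\begin{lemma}\label{lem:sum}
Let $w_1,w_2$ be psh functions with $\ddbar w_2\geq\gamma$, where $\gamma$ is a continuous semipositive form. Put $t=e^{w_2}/(e^{w_1}+e^{w_2})$. Then $\ddbar\log(e^{w_1}+e^{w_2})\geq t\gamma$.
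\end{lemma}

\begin{proof}
For smooth functions the left side equals
$$(1-t)\,\ddbar w_1+t\,\ddbar w_2+t(1-t)\,\ii\partial(w_1-w_2)\wedge\dbar(w_1-w_2).$$
In general, regularize $w_1$, $w_2$ and $\gamma$ locally by convolution and use dominated convergence.
\end{proof}

\subsection{$L^2$-spaces and $L^2$-estimates}

Let $\cL^q_h$ be the sheaf of $L$-valued $(n,q)$-forms $a$ such that $a$ and $\dbar a$ are locally $L^2$ with respect to $h$. By H\"ormander's estimate, $(\cL_h^\bullet,\dbar)$ is a fine resolution of $\cF$. The same holds for any other singular metric and its multiplier ideal.

For a real $(1,1)$-form $\theta$, let $B_\theta=[\theta,\Lambda_\omega]$, acting on $(n,q)$-forms. It is linear and increasing in $\theta$, and $B_\omega=q$. If $\theta=\ii\sum\xi_l\wedge\overline{\xi_l}$ at a point, for arbitrary $(1,0)$-covectors $\xi_l$, then $B_\theta=\sum e_le_l^*$ with $e_l=\overline{\xi_l}\wedge\cdot\,$. Consequently, for $\delta>0$,
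\begin{align}
B_\theta f=0\quad&\Longrightarrow\quad f\perp\overline{\xi_l}\wedge f'\ \text{ for all $l$ and $f'$},\label{eq:ker}\\
f=\sum\overline{\xi_l}\wedge f_l\quad&\Longrightarrow\quad\langle(B_\theta+\delta)^{-1}f,f\rangle\leq\sum|f_l|^2.\label{eq:CS}
\end{align}
To see \eqref{eq:CS}, put $f'=(B_\theta+\delta)^{-1}f$. Then $\sum|e_l^*f'|^2\leq\langle f,f'\rangle=\sum\langle f_l,e_l^*f'\rangle$, and the Cauchy--Schwarz inequality applies.

\begin{theorem}[{\cite[Proposition 3.12]{Dem16}}]\label{thm:L2}
Let $\Omega\subset X$ be an open set that admits a complete K\"ahler metric, and let $h'$ be a smooth metric on $L|_\Omega$. Let $q\geq1$ and $\delta>0$ satisfy $\ii\Theta_{h'}+(\delta/q)\omega>0$. Then every $\dbar$-closed $L^2$ form $\beta$ of type $(n,q)$ on $\Omega$ can be written $\beta=\dbar a+r$ with
$$\tfrac12\|a\|_{h'}^2+\delta^{-1}\|r\|_{h'}^2\leq\int_\Omega\langle(B_{\ii\Theta_{h'}}+\delta)^{-1}\beta,\beta\rangle_{h'},$$
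provided the right side is finite. The norms are those of $\omega$, which need not be complete.
\end{theorem}

In the next two lemmas, $M$ denotes either $X$ or $\pi^{-1}(U)$, where $U$ is a ball relatively compact in a coordinate chart of $Y$. Thus $M$ is holomorphically convex and admits a complete K\"ahler metric. Both lemmas are standard; compare \cite[Lemma 5.8]{Cao14} and \cite{CDM17}.

\begin{lemma}\label{lem:L2}
Let $h'$ be a singular metric on $L\to X$ with $\ii\Theta_{h'}\geq\theta-\eps\omega$, where $\eps\geq0$ and $\theta$ is a continuous real $(1,1)$-form on $X$ that is semipositive on $M$. Let $q\geq1$ and $\delta>0$. Then every $\dbar$-closed $(n,q)$-form $\beta\in L^2(M,h')$ can be written $\beta=\dbar a+r$ with $a,r\in L^2(M,h')$ and
$$\|r\|^2_{h'}\leq(\delta+q\eps)\int_M\langle(B_\theta+\delta)^{-1}\beta,\beta\rangle_{h'}.$$
\end{lemma}

\begin{proof}
Call the integral $I$; it is finite. Theorem~\ref{thm:DPS} gives metrics $h_i'\uparrow h'$, smooth outside $Z_i$, with $\ii\Theta_{h_i'}\geq\theta-(\eps+\eta_i)\omega$. The set $M\setminus Z_i$ admits a complete K\"ahler metric \cite[Th\'eor\`eme 1.5]{Dem82}. Apply Theorem~\ref{thm:L2} on it with the constant $\delta_i=\delta+q(\eps+\eta_i)$. Since $B_{\ii\Theta_{h_i'}}+\delta_i\geq B_\theta+\delta$, we obtain
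$$\beta=\dbar a_i+r_i,\qquad\tfrac12\|a_i\|^2_{h_i'}+\delta_i^{-1}\|r_i\|^2_{h_i'}\leq I.$$
The equation holds on all of $M$, because a $\dbar$-equation between locally $L^2$ forms extends across analytic sets \cite[Lemme 6.9]{Dem82}. A subsequence of $(a_i,r_i)$ converges weakly in $L^2(M,h_l')$ for every $l$. The limit $(a,r)$ satisfies $\beta=\dbar a+r$ and $\frac12\|a\|^2_{h_l'}+(\delta+q\eps)^{-1}\|r\|^2_{h_l'}\leq I$. Now let $l\to\infty$ and use monotone convergence.
\end{proof}

Recall that on a holomorphically convex manifold, the cohomology of a coherent sheaf is Hausdorff for the topology of locally uniform convergence of \v Cech cochains on a Stein cover \cite[Lemma 1.4]{CDM17}.

\begin{lemma}\label{lem:closed}
Let $h_j\leq h$ $(j\geq1)$ be singular metrics, bounded below by one smooth metric, with $\cI(h_j)=\cI(h)$ and $\ii\Theta_{h_j}\geq-C\omega$ for one constant $C$. Let $\beta\in L^2(M,h)$ be a $\dbar$-closed $(n,q)$-form, $q\geq1$. If $\beta=\dbar a_j+r_j$ with $a_j,r_j\in L^2(M,h_j)$ and $\|r_j\|_{h_j}\to0$, then $[\beta]=0$ in $H^q(M,\cF)$.
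\end{lemma}

\begin{proof}
The inclusion $\cL_h^\bullet\subset\cL_{h_j}^\bullet$ is a morphism of fine resolutions of $\cF$, so $[\beta]=[r_j]$. Cover $X$ by finitely many balls, each relatively compact in a chart on which $L$ is trivial. Their intersections with $M$ form a Stein cover of $M$. Convert $r_j$ into a \v Cech cocycle $c_j$ of $\cF$ in the usual way, by solving $\dbar$ successively on the intersections of this cover. These are bounded pseudoconvex sets, and the curvature bound makes the constants in H\"ormander's estimate independent of $j$. Hence $\|c_j\|_{h_j}\to0$. By the lower bound on $h_j$, the holomorphic cocycles $c_j$ tend to $0$ locally uniformly. They all represent $[\beta]$, and $H^q(M,\cF)$ is Hausdorff.
\end{proof}

\section{Splitting of the direct image}\label{sec:direct}

In this section we only use $\ii\Theta_h\geq0$. Put $\cK^\bullet=\pi_*\cL_h^\bullet$ and $\cK^{-1}=0$. This is a complex of fine sheaves on $Y$. Its cohomology sheaves are the $R^q\pi_*\cF$, and its global sections compute $H^\bullet(X,\cF)$.

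For $W\subset Y$ open, let $\cH^q(W)$ be the space of $\dbar$-closed $g\in\cK^q(W)$ such that
\begin{equation}\label{eq:harm}
\int_X\pi^*\rho\,\langle\dbar a,g\rangle_h=0\qquad\text{for all }\rho\in C_c^\infty(W),\ a\in\cK^{q-1}(W).
\end{equation}
Cutting off $a$ shows that this condition passes to smaller open sets, and partitions of unity show that it is local. So $\cH^q$ is a subsheaf of $\cK^q$.

\begin{proposition}\label{prop:split}
The natural map $\cH^q\to R^q\pi_*\cF$ is an isomorphism.
\end{proposition}

\begin{proof}
If $g\in\cH^q(W)$ is of the form $\dbar a$, then \eqref{eq:harm} gives $g=0$. So the map is injective. It is clearly surjective for $q=0$, and we assume $q\geq1$.

A germ of $R^q\pi_*\cF$ is represented by a $\dbar$-closed form $\beta\in L^2(M,h)$, where $M=\pi^{-1}(U)$ and $U$ is a small ball with coordinates $z$. Choose $\Phi\in C^\infty(Y)$ equal to $|z|^2$ on $U$, and put
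$$h'=he^{-\pi^*\Phi},\qquad\theta=\pi^*\ddbar\Phi.$$
Let $g$ be the projection of $\beta$ onto the orthogonal complement of $\operatorname{Im}\dbar$ in $L^2(M,h')$. Then $\beta-g\in\overline{\operatorname{Im}\dbar}$. So $g$ is $\dbar$-closed, and $[g]=[\beta]$ by Lemma~\ref{lem:closed} with $h_j=h$. It remains to check \eqref{eq:harm}.

Apply Lemma~\ref{lem:L2} to $g$, with $\eps=0$ and $\delta=1$. It writes $g$ as the sum of an element of $\operatorname{Im}\dbar$ and a form $r$. Since $g\perp\operatorname{Im}\dbar$,
$$\|g\|^2_{h'}\leq\|r\|^2_{h'}\leq\int_M\langle(B_\theta+1)^{-1}g,g\rangle_{h'}.$$
As $B_\theta\geq0$ on $M$, this forces $B_\theta g=0$ almost everywhere. By \eqref{eq:ker}, $g$ is pointwise orthogonal to all forms $\pi^*d\bar z_l\wedge f$. Given $\rho\in C_c^\infty(U)$ and $a\in\cK^{q-1}(U)$, put $\tilde\rho=\pi^*(\rho e^\Phi)$. Then
$$\int_M\pi^*\rho\,\langle\dbar a,g\rangle_h=\int_M\langle\dbar(\tilde\rho a),g\rangle_{h'}-\int_M\langle\dbar\tilde\rho\wedge a,g\rangle_{h'}.$$
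The first term on the right vanishes because $g\perp\operatorname{Im}\dbar$, and the second vanishes pointwise.
\end{proof}

\begin{corollary}\label{cor:rep}
There is an injection $H^p(Y,R^q\pi_*\cF)\to H^{p+q}(X,\cF)$. Every class in its image is represented by a $\dbar$-closed finite sum
\begin{equation}\label{eq:b}
b=\sum_s\pi^*\eta_s\wedge g_s,
\end{equation}
where the $\eta_s$ are smooth $(0,p)$-forms on $Y$ and the $g_s\in L^2(X,h)$ are $(n,q)$-forms.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:split}, the inclusion $(\cH^\bullet,0)\subset(\cK^\bullet,\dbar)$ is a quasi-isomorphism. Taking hypercohomology gives
$$\bigoplus_{p+q=k}H^p(Y,\cH^q)\simeq H^k(X,\cF),$$
and hence the injection.

Represent a class of $H^p(Y,\cH^q)$ by a \v Cech cocycle $(g_{i_0\dots i_p})$ on a finite cover of $Y$, and take a subordinate partition of unity $(\rho_i)$. In the \v Cech--Dolbeault double complex, a cochain $c$ of positive \v Cech degree that is killed by both differentials is the \v Cech coboundary of $\big(\sum_i\pi^*\rho_i\,c_{iI}\big)_I$. It is therefore cohomologous to $\pm\big(\sum_i\pi^*\dbar\rho_i\wedge c_{iI}\big)_I$, which is again killed by both differentials. After $p$ steps we reach the global form
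$$b=\pm\sum_{i_0,\dots,i_p}\pi^*\big(\rho_{i_0}\,\dbar\rho_{i_1}\wedge\dots\wedge\dbar\rho_{i_p}\big)\wedge g_{i_0\dots i_p}.$$
Cutting off each $g_{i_0\dots i_p}$ outside the support of its coefficient gives \eqref{eq:b}.
\end{proof}

\section{The vanishing theorem}\label{sec:KV}

The numerical dimension enters through the following lemma, which concerns only $Y$. For a semipositive $(1,1)$-form $\sigma$ on $Y$, let $\lambda_1(\sigma)\leq\dots\leq\lambda_m(\sigma)$ be its eigenvalues with respect to $\omega_Y$. We use Yau's theorem \cite{Yau78}: on a compact K\"ahler manifold, every K\"ahler class contains a K\"ahler form whose top power is a constant multiple of a given smooth positive volume form.

\begin{lemma}\label{lem:MA}
Let $m-\nd(T)<p\leq m$. There are numbers $\eps_j\in(0,1)$, quasi-psh functions $u_j\leq0$ and smooth semipositive $(1,1)$-forms $\sigma_j$ on $Y$, with $u_j$ smooth near the support of $\sigma_j$, such that
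\begin{itemize}
\item[(a)] $\alpha+\eps_j\omega_Y+\ddbar u_j\geq\sigma_j$;
\item[(b)] $e^{(u_j-\varphi)/\eps_j}\in L^1(Y)$;
\item[(c)] $e^{u_j}\lambda_p(\sigma_j)/\eps_j\to+\infty$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=\nd(T)$ and $0<\eps<1$. Below, $c$ denotes positive constants independent of $\eps$. Choose $k$ so large that $N_k\geq1/\eps$, that $\tau_k\leq\eps/2$, and that the integral in \eqref{eq:nd} exceeds half its limit. By (B1) and (B3),
$$\mu^*\big(T_k+\tfrac\eps2\omega_Y\big)=\gamma+[D],\qquad\int_{Y'}\gamma^d\wedge\mu^*\omega_Y^{m-d}\geq c,$$
where $\gamma$ is smooth and semipositive and $D$ is effective. Since $\mu$ is a composition of blow-ups, there is a quasi-psh function $v$ on $Y'$ with $\mu^*\omega_Y+\ddbar v=\omega'+[E]$, where $\omega'$ is K\"ahler and $E$ is an effective $\mathbb R$-divisor. Replacing $v$ by $v/2$, we may assume $\omega'\geq\frac12\mu^*\omega_Y$. The K\"ahler form $\gamma+\frac\eps2\omega'$ then has volume at least $c\eps^{m-d}$.

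Apply Yau's theorem with a volume form that dominates $\mu^*\omega_Y^m$ and has at most twice its mass. We get a smooth function $w$ such that
$$\gamma'=\gamma+\tfrac\eps2\omega'+\ddbar w>0,\qquad(\gamma')^m\geq c\,\eps^{m-d}\mu^*\omega_Y^m.$$
The function $\tilde u=\varphi_k\circ\mu+\frac\eps2v+w$ satisfies
$$\mu^*(\alpha+\eps\omega_Y)+\ddbar\tilde u=\gamma'+[D]+\tfrac\eps2[E]\geq0.$$
So it descends to a quasi-psh function $u$ on $Y$ with $S:=\alpha+\eps\omega_Y+\ddbar u\geq0$. We normalize $w$ so that $\sup u=0$. Since $u\leq\varphi_k+O(1)$ and $N_k\geq1/\eps$, property (B2) gives $e^{(u-\varphi)/\eps}\in L^1(Y)$.

Outside a proper analytic set $Z$, the function $u$ is smooth and the eigenvalues $\lambda_l$ of $S$ satisfy
$$\lambda_p^p\,\lambda_m^{m-p}\geq\lambda_1\cdots\lambda_m\geq c\,\eps^{m-d}\geq c\,\eps^{p-1}.$$
Therefore
\begin{equation}\label{eq:ratio}
\Big(\frac{\eps}{e^u\lambda_p}\Big)^p\leq c^{-1}\eps\,e^{-pu}\lambda_m^{m-p}.
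\end{equation}
Both $u$ and $\lambda_m$ are bounded in $L^1(Y)$ independently of $\eps$. For $u$ this is the compactness of normalized $(\alpha+\omega_Y)$-psh functions, and for $\lambda_m$ it holds because the mass of $S$ depends only on its cohomology class. By Chebyshev's inequality, the right side of \eqref{eq:ratio} tends to $0$ in measure as $\eps\to0$.

Finally put $\sigma=\rho S$, where $\rho\in C_c^\infty(Y\setminus Z)$ takes values in $[0,1]$ and equals $1$ outside a set of measure at most $\eps$. Then $e^u\lambda_p(\sigma)/\eps\to+\infty$ in measure, hence almost everywhere along some sequence $\eps_j\to0$.
\end{proof}

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:main'}
If $\ii\Theta_h\geq\pi^*T$, then $H^p(Y,R^q\pi_*\cF)=0$ for all $p\geq m-\nd(T)+1$ and $q\geq0$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:rep}, it is enough to show that every $\dbar$-closed form $b$ as in \eqref{eq:b} has class zero in $H^{p+q}(X,\cF)$. Note that $p\geq1$, and that $b=0$ if $p>m$. So assume $p\leq m$, and take $\eps_j,u_j,\sigma_j$ from Lemma~\ref{lem:MA}.

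\medskip
\textbf{Step 1: The metrics.}

Define $J$ by $\pi^*\omega_Y^m\wedge\omega^{n-m}=J\omega^n$. Up to a constant factor, $J$ is the squared norm of the nonzero holomorphic section $\Lambda^md\pi$ of a Hermitian vector bundle. So $\log J$ is quasi-psh, and smooth outside a proper analytic set. The regular fibres of $\pi$ all have the same volume, so Fubini's theorem gives a constant $V$ with
\begin{equation}\label{eq:Fubini}
\int_XJ\,\pi^*f=V\int_Yf\qquad\text{for all measurable }f\geq0.
\end{equation}
In particular, preimages of null sets are null.

By Theorem~\ref{thm:DPS}, there is a quasi-psh function $\psi_*\geq\psi$, smooth outside a proper analytic set, with $e^{-\psi}-e^{-\psi_*}\in L^1(X)$. Fix $C_0\geq0$ such that
$$\chi:=\psi_*+\log J-C_0\leq0.$$
Since $\ii\Theta_{h_0}+\ddbar(\psi-\pi^*\varphi)\geq\pi^*\alpha$, the difference $\psi-\pi^*\varphi$ agrees almost everywhere with a quasi-psh function $\psi'$. Put
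$$\psi_j=\psi'+\pi^*u_j+\eps_j\chi,\qquad h_j=\frac{h_0}{e^\psi+e^{\psi_j}}.$$
Then $h_j\leq h$. As $\psi_j\leq\sup\psi'$, the $h_j$ are bounded below by one smooth metric. Almost everywhere we have
\begin{equation}\label{eq:diff}
\psi_j-\psi=\pi^*(u_j-\varphi)+\eps_j\chi.
\end{equation}

\medskip
\textbf{Step 2: The equality $\cI(h_j)=\cI(h)$.}

On the set $E_j=\{\psi_j>\psi\}$, formula \eqref{eq:diff} gives
$$e^{-\psi_*}\leq J\,\pi^*e^{(u_j-\varphi)/\eps_j}.$$
The right side is integrable by \eqref{eq:Fubini} and Lemma~\ref{lem:MA}(b). Hence $e^{-\psi}$ is integrable on $E_j$. Outside $E_j$ we have $h\leq2h_j$. Holomorphic functions are locally bounded, so $\cI(h_j)\subset\cI(h)$. The reverse inclusion follows from $h_j\leq h$.

\medskip
\textbf{Step 3: The curvature of $h_j$.}

Choose $A>0$ with $\pi^*\omega_Y-\ddbar\chi\leq A\omega$. By Lemma~\ref{lem:MA}(a),
$$\ii\Theta_{h_0}+A\eps_j\omega+\ddbar\psi_j\geq\pi^*\sigma_j,\qquad\ii\Theta_{h_0}+A\eps_j\omega+\ddbar\psi\geq0.$$
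Add a local potential of $\ii\Theta_{h_0}+A\eps_j\omega$ to $\psi$ and $\psi_j$, and apply Lemma~\ref{lem:sum}. This gives
$$\ii\Theta_{h_j}+A\eps_j\omega\geq t_j\,\pi^*\sigma_j,\qquad t_j=\frac{1}{1+e^{\psi-\psi_j}}.$$
Since $\varphi,\chi,u_j\leq0$ and $\eps_j<1$, formula \eqref{eq:diff} shows that $t_j\geq\frac12e^\chi\,\pi^*e^{u_j}$. The function $\chi$ is smooth outside a proper analytic set, so we can fix a continuous function $\kappa$, positive almost everywhere, with $0\leq\kappa\leq\frac12e^\chi$. Then
\begin{equation}\label{eq:curv}
\ii\Theta_{h_j}\geq\theta_j-A\eps_j\omega,\qquad\theta_j:=\kappa\,\pi^*(e^{u_j}\sigma_j),
\end{equation}
and $\theta_j$ is continuous and semipositive.

\medskip
\textbf{Step 4: The $\dbar$-equation.}

By \eqref{eq:curv}, Lemma~\ref{lem:L2} applies to $h_j$ on $X$, with $\eps=A\eps_j$ and $\delta=\eps_j$. Using $h_j\leq h$, we obtain $b=\dbar a_j+r_j$ with $a_j,r_j\in L^2(X,h_j)$ and
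$$\|r_j\|_{h_j}^2\leq\big(1+(p+q)A\big)\int_XF_j,\qquad F_j:=\eps_j\langle(B_{\theta_j}+\eps_j)^{-1}b,b\rangle_h.$$
Clearly $F_j\leq|b|_h^2\in L^1(X)$. We claim that $F_j\to0$ almost everywhere.

Put $\nu_j=\kappa\,\pi^*\big(e^{u_j}\lambda_p(\sigma_j)\big)$. By Lemma~\ref{lem:MA}(c), $\nu_j/\eps_j\to+\infty$ almost everywhere. At a point $x$ with $\nu_j(x)>0$, choose an orthonormal basis $\zeta_1,\dots,\zeta_m$ of $(1,0)$-covectors at $\pi(x)$ that diagonalizes $\sigma_j$ with increasing eigenvalues. Then
$$\theta_j\geq\nu_j\,\ii\sum_{l\geq p}\pi^*\zeta_l\wedge\pi^*\overline{\zeta_l}.$$
Every nonzero product of $p$ of the $\overline{\zeta_l}$ contains a factor with $l\geq p$. Expanding the $\eta_s$ in \eqref{eq:b}, we can therefore write
$$b=\sum_{l\geq p}\pi^*\overline{\zeta_l}\wedge b_l,\qquad\sum_l|b_l|_h^2\leq C\sum_s|g_s|_h^2,$$
where $C$ depends only on the dimensions and on bounds for the $\eta_s$ and $d\pi$. Now \eqref{eq:CS} yields
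$$F_j\leq C\,\frac{\eps_j}{\nu_j}\sum_s|g_s|_h^2,$$
which proves the claim.

By dominated convergence, $\|r_j\|_{h_j}\to0$. Steps 1--3 supply the other hypotheses of Lemma~\ref{lem:closed}. Hence $[b]=0$.
\end{proof}

\begin{thebibliography}{MQZ26}

\bibitem[Cao14]{Cao14}
J.~Cao, \emph{Numerical dimension and a Kawamata--Viehweg--Nadel-type vanishing theorem on compact K\"ahler manifolds}, Compos. Math. \textbf{150} (2014), 1869--1902.

\bibitem[CDM17]{CDM17}
J.~Cao, J.-P.~Demailly and S.~Matsumura, \emph{A general extension theorem for cohomology classes on non reduced analytic subspaces}, Sci. China Math. \textbf{60} (2017), 949--962; arXiv:1703.00292.

\bibitem[Dem82]{Dem82}
J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

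\bibitem[Dem92]{Dem92}
J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dem15]{Dem15}
J.-P.~Demailly, \emph{On the cohomology of pseudoeffective line bundles}, in: Complex geometry and dynamics, Abel Symp. 10, Springer, 2015, 51--99; arXiv:1401.5432.

\bibitem[Dem16]{Dem16}
J.-P.~Demailly, \emph{Extension of holomorphic functions defined on non reduced analytic subvarieties}, in: The legacy of Bernhard Riemann after one hundred and fifty years, Vol.~I, Int. Press, 2016, 191--222.

\bibitem[DP03]{DP03}
J.-P.~Demailly and T.~Peternell, \emph{A Kawamata--Viehweg vanishing theorem on compact K\"ahler manifolds}, J. Differential Geom. \textbf{63} (2003), 231--277.

\bibitem[DPS01]{DPS01}
J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

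\bibitem[FM21]{FM21}
O.~Fujino and S.~Matsumura, \emph{Injectivity theorem for pseudo-effective line bundles and its applications}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 849--884.

\bibitem[Fuj15]{Fuj15}
T.~Fujisawa, \emph{A remark on the decomposition theorem for direct images of canonical sheaves tensorized with semipositive vector bundles}, arXiv:1512.03887.

\bibitem[GZ15]{GZ15}
Q.~Guan and X.~Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. (2) \textbf{182} (2015), 605--616.

\bibitem[Kol86]{Kol86}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. (2) \textbf{123} (1986), 11--42; \textbf{124} (1986), 171--202.

\bibitem[Mat16]{Mat16}
S.~Matsumura, \emph{A vanishing theorem of Koll\'ar--Ohsawa type}, Math. Ann. \textbf{366} (2016), 1451--1465.

\bibitem[MQZ26]{MQZ26}
X.~Meng, C.~Qing and X.~Zhou, \emph{Vanishing theorems for pseudo-effective line bundles}, arXiv:2602.13821.

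\bibitem[Mou98]{Mou98}
C.~Mourougane, \emph{Versions k\"ahl\'eriennes du th\'eor\`eme d'annulation de Bogomolov}, Collect. Math. \textbf{49} (1998), 433--445.

\bibitem[Ohs84]{Ohs84}
T.~Ohsawa, \emph{Vanishing theorems on complete K\"ahler manifolds}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 21--38.

\bibitem[QZ26]{QZ26}
C.~Qing and X.~Zhou, \emph{Structure theorem, injectivity theorem and vanishing theorem for the cohomology groups of pseudo-effective line bundles}, 2026.

\bibitem[Tak95]{Tak95}
K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995), 389--416.

\bibitem[Yau78]{Yau78}
S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

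\end{document}
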